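\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{block}[thm]{}

\theoremstyle{remark}
\newtheorem*{notation}{Notation and conventions}
\newtheorem*{contents}{Contents}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hur}{\mathcal{H}}
\newcommand{\Aff}{\widetilde{S}_d}
\newcommand{\ue}{\underline{e}}

\begin{document}
\title{\bf Irreducibility of Hurwitz spaces via affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Hur^0_{d,n}(Y)$ be the space of degree $d$ coverings of a curve $Y$ of
genus $g\geq 1$ with $n$ simple branch points and monodromy group $S_d$. Kanev
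showed that it is irreducible for $n\geq\max\{2,2d-4\}$, and for
$n\geq\max\{2,2d-6\}$ when $g=1$. A topological theorem of Gabai and Kazez gives
irreducibility for every even $n>0$. We give a short, self-contained proof valid
for every even $n>0$. It consists in lifting the monodromy to the group of
periodic permutations of $\Z$ and minimizing a sum of squares. The same argument
applies to coverings with one further branch point, of multiplicities
$e_1,\ldots,e_q$, and replaces Kanev's bound $n\geq 2d-2$ by $n>\sum(e_i-1)$.
\end{abstract}

\section*{Introduction}
Fix a smooth, connected, projective complex curve $Y$ of genus $g$. The connected
coverings of $Y$ of degree $d$ with $n$ branch points, all simple, form the
Hurwitz space $\Hur_{d,n}(Y)$, which is empty for odd $n$. Those with monodromy
group $S_d$ form a union of components $\Hur^0_{d,n}(Y)$. For $g=0$
irreducibility goes back to Clebsch and Hurwitz \cite{Cl}, \cite{Hu}.

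For $g\geq 1$ Graber, Harris and Starr \cite{GHS} proved that $\Hur^0_{d,n}(Y)$
is irreducible when $n\geq 2d$; see also the earlier work of Berstein and Edmonds
\cite{BE}. Kanev \cite{Ka} lowered the bound to $\max\{2,2d-4\}$, and to
$\max\{2,2d-6\}$ for $g=1$. His proof combines explicit formulas for the action
of the braid group of $Y$, a normal form for sequences of transpositions, and an
analysis of cases. The classification of maps of surfaces by Gabai and Kazez
\cite{GK} implies that no bound is needed. This is explained by Bujokas
\cite[\S1.1]{Bu}, who gave another proof for $g=1$ using Severi varieties.

In this paper we prove directly that $\Hur^0_{d,n}(Y)$ is irreducible for all
$g\geq1$, $d\geq 2$ and even $n>0$ (Theorem~\ref{main}), and we deduce the list
of all components of $\Hur_{d,n}(Y)$ (Corollary~\ref{components}). These
statements are due to Gabai and Kazez; our contribution is the proof. It has no
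induction on $g$ or $d$ and no exceptional cases, and it does not use the
classification in genus zero. We also consider the space
$\Hur^0_{d,n,\ue}(Y)$ of coverings with group $S_d$ which have $n$ simple branch
points and one more, with multiplicities $\ue=\{e_1,\ldots,e_q\}$. Put
$|\ue|=\sum(e_i-1)\leq d-1$. Irreducibility was proved for $n\geq 2d-2$ in
\cite{Ka} and for $n+|\ue|\geq 2d$ in \cite{Ve}. We prove it under the weaker
hypothesis $n>|\ue|$ (Theorem~\ref{special}), a result which appears to be new.

The method is as follows. A class in $H^1(X,\Z)$ lifts the monodromy of
$X\to Y$ to the group of $d$-periodic permutations of $\Z$. We choose the class
so that one handle generator moves the integers by $1$ on average, and the others
by $0$. We then move the branch points so as to minimize the sum of the squared
displacements of the handle generators. At a minimum the local monodromies can be
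grouped in equal pairs and, up to conjugation, one handle generator is
$i\mapsto i+1$ while the others are trivial. Euclid's algorithm then gives the
normal form
\[
((12),\ldots,(12);(12\ldots d),1,\ldots,1).
\]

Several ingredients come from earlier work, and we reprove them in the form we
need. Move (B) below comes from Birman's generators \cite{Bi}. It is used to
decrease a complexity of the handle monodromies in \cite{GHS} and \cite{Ka}. For
a pair of branch points, move (C) is the Main Lemma of \cite{Ka}, which extends
Lemma~2.2 of \cite{GHS}. Lemma~\ref{pairing} is a variant of results on
reflection factorizations by Lewis and Reiner \cite{LR} and by Wegener and
Yahiatene \cite{WY}. The idea of ordering the sheets by a height function, that
is, of lifting $X\to Y$ to $Y\times[0,1]$, is that of Gabai \cite{Ga} and of
\cite{GK}. Our lift amounts to a height function with values in a circle. Its
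prescribed winding is what makes the minimum rigid (Main Lemma~\ref{rigid}).

\begin{notation}
From now on $g\geq1$ and $d\geq2$. A covering $f:X\to Y$ is a finite holomorphic
map of smooth, connected, projective curves. Permutations act on the right:
$i^{vw}=(i^v)^w$. In a group, $t^w=w^{-1}tw$ and
$[\lambda,\mu]=\lambda\mu\lambda^{-1}\mu^{-1}$. Homology has integer
coefficients. We fix $b_0\in Y$. The spaces $\Hur^0_{d,n}(Y,b_0)$ and
$\Hur^0_{d,n,\ue}(Y,b_0)$ parametrize coverings as above which are unramified
over $b_0$, together with a numbering of $f^{-1}(b_0)$.
\end{notation}

\begin{contents}
1. Braid moves,\; 2. The main lemma,\; 3. The case of simple coverings,\;
4. The case of one special point.
\end{contents}

\section{Braid moves}

\begin{block}
Let $D=\{b_1,\ldots,b_n\}\subset Y-b_0$. Cut $Y$ along standard loops
$\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ based at $b_0$ into a $4g$-gon $P$
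with $D$ in its interior. Denote its sides, in counterclockwise order, by
\[
(\xi_1,\ldots,\xi_{4g})=(\alpha_1,\beta_1,\alpha_1^{-1},\beta_1^{-1},\ldots,
\alpha_g^{-1},\beta_g^{-1}).
\]
Join the initial vertex of $\xi_1$ to $b_1,\ldots,b_n$ by otherwise disjoint arcs
$\ell_1,\ldots,\ell_n$ in $P$, in counterclockwise order, so that $\ell_1$ is
next to $\xi_1$. Let $\gamma_i$ follow $\ell_i$, circle $b_i$ counterclockwise
and return. These loops generate $\Pi=\pi_1(Y-D,b_0)$ with the single relation
$\gamma_1\cdots\gamma_n=\xi_1\cdots\xi_{4g}$. The kernel $N$ of
$\Pi\to\pi_1(Y,b_0)$ is the normal closure of the $\gamma_i$.
\end{block}

\begin{dfn}
A \emph{Hurwitz system} with values in a group $G$ is a homomorphism
$m:\Pi\to G$. We write it as
$(t_1,\ldots,t_n;\lambda_1,\mu_1,\ldots,\lambda_g,\mu_g)$, where
$t_i=m(\gamma_i)$, $\lambda_k=m(\alpha_k)$, $\mu_k=m(\beta_k)$, and call the
$\lambda_k,\mu_k$ its \emph{handle entries}. We put $x_j=m(\xi_j)$ and
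$u_j=x_1\cdots x_{j-1}$. Thus
\[
t_1\cdots t_n=x_1\cdots x_{4g}.
\]
The systems \emph{braid-equivalent} to $m$ are the $m\circ\phi_*$, where $\phi$
is a homeomorphism of $Y$ with $\phi(D)=D$ which is isotopic to the identity by
an isotopy fixing $b_0$.
\end{dfn}

\begin{block}\label{reduction}
Such a $\phi_*$ preserves $N$, acts trivially on $\Pi/N$ and permutes the
conjugacy classes of the $\gamma_i$. Braid equivalence is preserved by
homomorphisms $G\to G'$, in particular by conjugation.

By Riemann's existence theorem $\Hur^0_{d,n}(Y,b_0)$ is an unramified covering of
the space of $n$-point subsets of $Y-b_0$ (cf.\ \cite{Fu}). Its fiber over $D$
consists of the surjective systems $\Pi\to S_d$ whose $t_i$ are transpositions.
An isotopy $\phi_\tau$ gives a path $(\phi_\tau(D),m\circ\phi_{\tau*}^{-1})$ in
this space. So if all these systems are braid-equivalent, the space is connected,
and hence irreducible since it is smooth. Its image in $\Hur^0_{d,n}(Y)$ is
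dense, so the latter is then irreducible too. The same applies to coverings with
a special point.
\end{block}

\begin{pro}\label{moves}
For any group $G$, each of the following moves yields a braid-equivalent system.
Entries which are not mentioned do not change.
\begin{itemize}
\item[\rm(A)] Replace $(t_i,t_{i+1})$ by $(t_{i+1},t_i^{t_{i+1}})$ or by
$(t_it_{i+1}t_i^{-1},t_i)$.
\item[\rm(B)] Given $j$, change the handle entry on the side $\xi_j$ so that
$x_j$ becomes $(t_1^{-1})^{u_j}x_j$, and replace $t_1$ by a suitable conjugate.
\item[\rm(C)] If $t_it_{i+1}\cdots t_j=1$, conjugate $t_i,\ldots,t_j$
simultaneously by any element of the subgroup generated by the other entries.
\end{itemize}
\end{pro}

\begin{proof}
(A) These are Hurwitz's moves, given by the half twists exchanging $b_i$ and
$b_{i+1}$.

(B) Let $\upsilon=\xi_1\cdots\xi_{j-1}$. Join the initial vertex of $\xi_j$ to
$b_1$ by an arc $\ell$ in $P$ running alongside $\upsilon^{-1}\ell_1$. It does
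not cross $\ell_2,\ldots,\ell_n$. Thickening $\xi_j\cup\ell$ in $P$ gives a bigon
which contains $b_1$ and is bounded by $\xi_j$ and an arc
$\xi'\simeq\upsilon^{-1}\gamma_1^{-1}\upsilon\,\xi_j$. Move $\xi_j$ across the
bigon onto $\xi'$ by an isotopy of $Y$ fixing the other $2g-1$ cuts and the arcs
$\ell_2,\ldots,\ell_n$. This displaces $b_1$. The complement of the new cuts and
of $\ell_2,\ldots,\ell_n$ is connected, so an isotopy supported there brings
$b_1$ back. The resulting $\phi_*$ sends $\xi_j$ to $\xi'$, conjugates $\gamma_1$
and fixes the remaining generators.

(C) Represent $\gamma_i,\ldots,\gamma_j$ by loops in a disk $U$ joined to $b_0$
by an arc $\ell$, where $U\cap D=\{b_i,\ldots,b_j\}$ and the other generators
avoid $U$. Put $D'=D-U$. Since $m$ is trivial on $\partial U$, its value on a
loop outside the interior of $U$ depends only on the class of the loop in
$\pi_1(Y-D',b_0)$. These values form the subgroup generated by the other entries.
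Drag $U$ around a loop $\delta$ based at the end of $\ell$, keeping $D'$ and
$b_0$ fixed, so that the final homeomorphism $\phi$ is the identity on $U$. The
other generators still avoid $U$ and keep their classes in $\pi_1(Y-D',b_0)$, so
their values do not change. The loops $\gamma_i,\ldots,\gamma_j$ are conjugated
by $\ell\,\phi(\ell)^{-1}$. The class of this loop in $\pi_1(Y-D',b_0)$ is
$\ell\delta^{-1}\ell^{-1}$, which is arbitrary.
\end{proof}

By (A) one can carry a term $t_i$ to any place, conjugating it and leaving the
other terms unchanged. For example $t_1$ arrives at the $j$-th place as
$t_1^{t_2\cdots t_j}$. An adjacent pair $(t,t)$ with $t^2=1$ can be carried to
any place without changing any term. We call $(t_1,\ldots,t_n)$ \emph{paired} if
$n$ is even and $t_1=t_2$, $t_3=t_4$, and so on.

\begin{lem}\label{onto}
Let $f:X\to Y$ be a covering with monodromy $m$. If $m(\Pi)=S_d$ and some $t_i$
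is a transposition, then $m(N)=S_d$ and $f_*:\pi_1(X)\to\pi_1(Y)$ is onto.
Conversely, if $f_*$ is onto and all $t_i$ are transpositions, then
$m(\Pi)=S_d$.
\end{lem}

\begin{proof}
The stabilizer $\Pi_1\subset\Pi$ of a sheet is $\pi_1(X-f^{-1}(D))$, which maps
onto $\pi_1(X)$. So $f_*$ is onto if and only if $\Pi=\Pi_1N$, that is, if and
only if $m(N)$ is transitive. Now a normal subgroup of $S_d$ containing a
transposition equals $S_d$, and so does a transitive subgroup generated by
transpositions.
\end{proof}

\section{The main lemma}

\begin{block}
Let $\Aff$ be the group of \emph{affine permutations}, the bijections $w$ of $\Z$
with $(i+d)^w=i^w+d$ for all $i$. Reduction modulo $d$ is a homomorphism
$\Aff\to S_d$. It sends the \emph{shift} $c:i\mapsto i+1$ to $(12\ldots d)$. As
$i^w-i$ depends only on $i$ modulo $d$, we may put
\[
\deg w=\frac1d\sum_{i\bmod d}(i^w-i),\qquad E(w)=\sum_{i\bmod d}(i^w-i)^2 .
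\]
Then $\deg:\Aff\to\Z$ is a homomorphism, $\deg c=1$, and $E(w^{-1})=E(w)$.

For $a\not\equiv b\pmod d$ the \emph{reflection} $t=(a\;b)$ exchanges $a+kd$ and
$b+kd$ for every $k$ and fixes the other integers. Its \emph{length} is
$|t|=|a-b|$, and $t^w=(a^w\;b^w)$. We say that $w$ \emph{inverts} $t$ if
$(b-a)(b^w-a^w)<0$. The sums $E(tw)$ and $E(w)$ differ only in the terms $i=a,b$,
which gives $E(tw)-E(w)=2(b-a)(b^w-a^w)$. Hence
\begin{equation}\label{descent}
w\text{ inverts }t\quad\Longrightarrow\quad E(tw)<E(w).
\end{equation}
Following the order of $a$ and $b$ through a product, we see that
\begin{equation}\label{chain}
w_1\cdots w_r\text{ inverts }t\quad\Longrightarrow\quad
\text{some }w_j\text{ inverts }t^{w_1\cdots w_{j-1}} .
\end{equation}
Note also that $w$ inverts $t$ if and only if $w^{-1}$ inverts $t^w$.
\end{block}

\begin{mainlem}\label{rigid}
Let $H=\langle x_1,\ldots,x_r\rangle\subset\Aff$ contain an element of degree
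$1$. Let $C$ be a set of reflections, stable under conjugation by $H$, whose
image generates $S_d$. Suppose that no $x_j$ inverts an element of $C$. Then
there is $v\in\Aff$ such that $h^v=c^{\deg h}$ for all $h\in H$.
\end{mainlem}

\begin{proof}
Since $C$ is stable, no $x_j^{-1}$ inverts an element of $C$, and by
\eqref{chain} no element of $H$ does. Let $H_0$ be the kernel of $H\to S_d$ and
let $h\in H_0$. Then $i^{h^k}=i+k(i^h-i)$ for all $k\in\Z$. If $(a\;b)\in C$, no
power of $h$ inverts $(a\;b)$, so $a^h-a=b^h-b$. As the image of $C$ generates
$S_d$, the difference $i^h-i$ is independent of $i$. Thus $h=c^{\deg h}$.

It follows that for $h\in H$ the number $i^h-\deg h$ depends only on $i$ and on
the coset $hH_0$. Let $p(i)\in\mathbb{Q}$ be its average over the finite group
$H/H_0$. Then
\[
p(i+d)=p(i)+d,\qquad p(i^h)=p(i)+\deg h\quad\text{for }h\in H .
\]
Put $i^v=p(i)-p(0)$. By the first formula $v$ maps each of the $d$ residue
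classes bijectively onto a coset of $d\Z$ in $\mathbb{Q}$. By the second its
image contains $\deg H=\Z$. So these cosets are exactly the $d$ cosets contained
in $\Z$, and $v\in\Aff$. The second formula now reads $hv=vc^{\deg h}$.
\end{proof}

We shall need two elementary facts about reflections.

\begin{lem}\label{pairing}
Let $(t_1,\ldots,t_n)$ be a sequence of reflections with product $s$. Suppose
that $s$ does not invert the first term of any sequence in its orbit under the
moves {\rm(A)}. Then this orbit contains a paired sequence.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose the sequence in its
orbit so that $|t_2|+\cdots+|t_n|$ is minimal. Since $t_1$ inverts itself and $s$
does not invert it, $t_2\cdots t_n$ inverts $t_1$. By \eqref{chain} there is
$j\geq2$ such that $t=t_j$ inverts $r=t_1^{t_2\cdots t_{j-1}}$. Write $r=(a\;b)$
with $a<b$. As $t$ moves no integer by more than $|t|$,
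\[
|r|+|r^t|=(b-a)+(a^t-b^t)=(a^t-a)+(b-b^t)\leq 2|t| .
\]
The orbit contains the two sequences
\[
(t_2,\ldots,t_{j-1},r,t,t_{j+1},\ldots,t_n),\qquad
(t_2,\ldots,t_{j-1},t,r^t,t_{j+1},\ldots,t_n).
\]
Carrying $t$ to the first place in each, we get $|r|\geq|t|$ and $|r^t|\geq|t|$
by minimality. So all these inequalities are equalities, and $a^t-a=|t|=b-a$.
Hence $a^t=b$, that is, $r=t$. Carry the pair $(r,t)$ to the end and apply the
induction hypothesis to the other $n-2$ terms.
\end{proof}

\begin{lem}\label{euclid}
Let $t,t'$ be reflections with $|t|<|t'|$. There is
$r\in\langle t,c\rangle$ such that $|(t')^r|<|t'|$ and
$|(t')^r|\equiv\pm|t'|\pmod{|t|}$.
\end{lem}

\begin{proof}
Let $l=|t|$, $l'=|t'|$ and $t'=(a\;\;a+l')$. The reflection $r=(a\;\;a+l)$ is a
conjugate of $t$ by a power of $c$. It sends $a$ to $a+l$, and it sends $a+l'$ to
itself or to $a+l'-l$. So $|(t')^r|$ equals $l'-l$ or $|l'-2l|$.
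\end{proof}

\section{The case of simple coverings}

\begin{dfn}
A Hurwitz system $m$ with values in $\Aff$ is \emph{admissible} if
\begin{itemize}
\item[(i)] every $t_i$ has finite order;
\item[(ii)] $\deg\lambda_1=1$ and the other handle entries have degree $0$;
\item[(iii)] $m(N)$ is transitive on $\Z$.
\end{itemize}
\end{dfn}

Condition (i) means that each cycle of $t_i$ maps bijectively onto a cycle of its
image in $S_d$. In particular $t_i$ is a reflection if its image is a
transposition. It also implies that $\deg\circ\,m$ factors through $\Pi/N$. So by
\ref{reduction} admissibility is preserved by braid equivalence. It is clearly
preserved by conjugation.

\begin{lem}\label{lift}
Every surjective Hurwitz system $m:\Pi\to S_d$ in which $t_1$ is a transposition
is the reduction of an admissible system.
\end{lem}

\begin{proof}
Let $f:X\to Y$ be the corresponding covering. By Lemma~\ref{onto}, $f_*$ is onto
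on $\pi_1$, hence on $H_1$. Let $K$ be the kernel of $f_*:H_1(X)\to H_1(Y)$. It
is free of rank $2g(X)-2g$, which is at least $2$ by the Riemann--Hurwitz
formula. Let $f^!:H_1(Y)\to H_1(X)$ send a loop to the sum of its $d$ lifts. Then
$f_*f^!=d$, and the intersection numbers satisfy $z\cdot f^!y=f_*z\cdot y$. Let
$\eta:H_1(Y)\to\Z$ be $1$ on $\alpha_1$ and $0$ on the other
$\alpha_k,\beta_k$. We first construct $\omega:H_1(X)\to\Z$ with
\begin{equation}\label{omega}
\omega\circ f^!=\eta,\qquad \omega(K)=\Z .
\end{equation}

The form $\eta$ is intersection with $\pm\beta_1$, so intersection with a
preimage of this class under $f_*$ is a form $\omega_0$ with
$\omega_0\circ f^!=\eta$. The map $\rho(z)=dz-f^!f_*z$ sends $H_1(X)$ into $K$,
vanishes on the image of $f^!$, and is multiplication by $d$ on $K$. If
$f_*z=\alpha_1$, then $\omega_0(\rho(z))\equiv-1\pmod d$. Hence
$\omega_0(K)=a\Z$ with $a$ prime to $d$. Choose a basis
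$\kappa_1,\kappa_2,\ldots$ of $K$ with $\omega_0(\kappa_1)=a$ and
$\omega_0(\kappa_2)=0$, and let $\psi:K\to\Z$ be the second coordinate. Then
$\omega=\omega_0+\psi\circ\rho$ satisfies \eqref{omega}, because
$\omega(\kappa_1)=a$ and $\omega(\kappa_2)=d$.

Let $\widetilde X\to X$ be the unramified infinite cyclic covering defined by
$\omega$. Number the points of $\widetilde X$ over $b_0$ by $\Z$, so that $i$
lies over the sheet $i\bmod d$ and the generating deck transformation is
$i\mapsto i+d$. The monodromy of $\widetilde X\to Y$ is then a lift
$\widetilde m:\Pi\to\Aff$ of $m$. If $\gamma\in\Pi$ lifts at the sheet $i$ to a
closed loop of class $z\in H_1(X)$, then $\widetilde m(\gamma)$ sends $i$ to
$i+d\,\omega(z)$. Small loops around the points of $f^{-1}(D)$ have class $0$,
which gives (i). Summing over the cycles of $m(\gamma)$ we get
$\deg\widetilde m(\gamma)=\omega(f^!\gamma)=\eta(\gamma)$ for every $\gamma$,
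which gives (ii).

Since $\pi_1(X)\to\pi_1(Y)$ is onto, its kernel maps onto $K$. So by
\eqref{omega} some element of $\widetilde m(N)$ sends $1$ to $1+d$, and the orbit
of $1$ under $\widetilde m(N)$ is a union of residue classes modulo $d$. It meets
every class because $m(N)=S_d$. This gives (iii).
\end{proof}

\begin{thm}\label{main}
Let $g\geq1$, $d\geq2$, and let $n>0$ be even. Then $\Hur^0_{d,n}(Y,b_0)$ and
$\Hur^0_{d,n}(Y)$ are irreducible.
\end{thm}

\begin{proof}
By \ref{reduction} it is enough to show that every surjective system with values
in $S_d$ whose $t_i$ are transpositions is braid-equivalent to
\[
T=((12),\ldots,(12);(12\ldots d),1,\ldots,1).
\]
Lift the given system by Lemma~\ref{lift}. In the braid equivalence class of the
lift choose a system $m$ for which the nonnegative integer
\begin{equation}\label{energy}
\sum_{k=1}^g\bigl(E(\lambda_k)+E(\mu_k)\bigr)
\end{equation}
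is minimal. By move (B) and \eqref{descent}, every system of the class with the
same handle entries as $m$ has the following property:
\begin{equation}
\text{for each $j$, the element $x_j$ does not invert $t_1^{u_j}$.}\tag{$*$}
\end{equation}

\begin{stepa}
\emph{We may assume that $(t_1,\ldots,t_n)$ is paired.} By $(*)$ and
\eqref{chain} the product $t_1\cdots t_n=x_1\cdots x_{4g}$ does not invert $t_1$.
This remains true after any moves (A), so Lemma~\ref{pairing} applies.
\end{stepa}

\begin{stepa}\label{a2}
\emph{After a conjugation the handle entries are $(c,1,\ldots,1)$.} Let
$H=\langle x_1,\ldots,x_{4g}\rangle$ and $C=\{t_i^h: 1\leq i\leq n,\ h\in H\}$.
The set $C$ generates $m(N)$, so its image generates $S_d$. Carrying a pair to
the front and applying (C), we can put any element of $C$ in the first place
without changing the handle entries. Given $t\in C$ and $j$, put
$u_jtu_j^{-1}$ there. Then $(*)$ says that $x_j$ does not invert $t$. The claim
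follows from Main Lemma~\ref{rigid} and condition (ii).
\end{stepa}

\begin{stepa}\label{a3}
\emph{We may further assume that $t_i=(1\;2)$ for all $i$.} If two pairs have
different lengths, then (C) and Lemma~\ref{euclid} allow us to shorten the longer
one. After finitely many such moves all $t_i$ have the same length $l$. The group
$m(N)$ is generated by their conjugates under powers of $c$, so it preserves each
residue class modulo $l$. Condition (iii) gives $l=1$. Now conjugate each pair by
a suitable power of $c$.
\end{stepa}

Reducing modulo $d$, we conclude that the given system is braid-equivalent to a
conjugate of $T$.

\begin{stepa}\label{a4}
\emph{All conjugates of $T$ are braid-equivalent.} The $\sigma\in S_d$ for which
$T^\sigma$ is braid-equivalent to $T$ form a subgroup $\Gamma$, which depends
only on the class of $T$. If a system of this class has handle entries
$(\lambda,1,\ldots,1)$, then $\lambda\in\Gamma$, by (C) applied to all the $t_i$
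together. So $(12\ldots d)\in\Gamma$, and move (B) with $j=1$ shows that
$(12)(12\ldots d)\in\Gamma$. Hence $\Gamma=S_d$.
\end{stepa}
This completes the proof.
\end{proof}

\begin{cor}\label{components}
Let $g\geq1$, $d\geq 2$, and let $n>0$ be even. The connected components of
$\Hur_{d,n}(Y)$ correspond bijectively to the equivalence classes of connected
unramified coverings $Y'\to Y$ whose degree $d'$ divides $d$ and is less than
$d$. The component $\Hur^0_{d,n}(Y)$ corresponds to $d'=1$.
\end{cor}

\begin{proof}
To $f:X\to Y$ assign the unramified covering $Y'\to Y$ defined by the subgroup
$f_*\pi_1(X)$. Its class is locally constant on $\Hur_{d,n}(Y)$. The map $f$
factors through $Y'$, so $d'$ divides $d$, and $d'<d$ because $n>0$. By
Lemma~\ref{onto} the coverings with a given $Y'$ are exactly the compositions
$X\to Y'\to Y$ in which $X\to Y'$ belongs to $\Hur^0_{d/d',n}(Y')$ and has its
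branch points in distinct fibers over $Y$. These $X\to Y'$ form a nonempty
Zariski open subset, which is connected by Theorem~\ref{main}.
\end{proof}

\section{The case of one special point}

\begin{block}\label{standard}
Call $w\in\Aff$ \emph{standard} if it preserves $\{1,\ldots,d\}$ and each of its
cycles on this set has the form $(i\;\,i+1\,\ldots\,j)$. When counting the cycles
of $w$ we mean these, fixed points included. Every element of finite order is
conjugate to a standard one: choose one cycle over each cycle of its image in
$S_d$ and renumber the elements of the chosen cycles consecutively.

A reflection inverted by a standard $w$ has the form $t=(a\;j)$, where
$(i\,\ldots\,j)$ is a cycle of $w$ and $i\leq a<j$. In $tw$ this cycle is
replaced by $(i\,\ldots\,a)(a+1\,\ldots\,j)$. So $tw$ is standard and has one
more cycle than $w$.
\end{block}

\begin{thm}\label{special}
Let $g\geq1$, $d\geq 2$, and let $\ue=\{e_1,\ldots,e_q\}$ be a partition of $d$.
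Suppose that $n>|\ue|$ and $n\equiv|\ue|\pmod 2$. Then
$\Hur^0_{d,n,\ue}(Y,b_0)$ and $\Hur^0_{d,n,\ue}(Y)$ are irreducible.
\end{thm}

The congruence is necessary for these spaces to be nonempty. The inequality holds
whenever $n\geq d$, and so whenever $n\geq 2d-2$.

\begin{proof}
By Theorem~\ref{main} we may assume that $|\ue|>0$. The systems to be considered
have the form $(t_1,\ldots,t_n,\epsilon;\lambda_1,\ldots,\mu_g)$, with
transpositions $t_i$ and with $\epsilon$ of cycle type $\ue$. We always keep the
special point in the last place. Lift such a system by Lemma~\ref{lift} and
conjugate the lift so that $\epsilon$ is standard.

\begin{stepb}
\emph{Up to braid equivalence and conjugation we may assume, with $k=n-|\ue|$,
that $(t_1,\ldots,t_k)$ is paired, that $t_{k+1}\cdots t_n\epsilon=1$, and that
the handle entries are $(c,1,\ldots,1)$.}

Consider the systems of the class together with an integer $k$ such that
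$w=t_{k+1}\cdots t_n\epsilon$ is standard with $q+n-k$ cycles. The initial system
with $k=n$ is one of them. Since $w$ has at most $d$ cycles,
$k\geq n-|\ue|>0$. Choose one with $k$ minimal and, subject to this, with
\eqref{energy} minimal. Call $(t_{k+1},\ldots,t_n,\epsilon)$ its \emph{tail} and
put $x_{4g+1}=w^{-1}$, so that
\[
t_1\cdots t_k=x_1\cdots x_{4g}\,x_{4g+1}.
\]
Every system of the class with the same tail and handle entries satisfies $(*)$
for $j\leq 4g$, because (B) does not change the tail. It satisfies $(*)$ for
$j=4g+1$ too. Otherwise $w$ would invert
$t_1^{x_1\cdots x_{4g+1}}=t_1^{t_2\cdots t_k}$, and after carrying $t_1$ to the
$k$-th place we could replace $k$ by $k-1$, according to \ref{standard}. So by
\eqref{chain} and Lemma~\ref{pairing} we may assume that $(t_1,\ldots,t_k)$ is
paired.

Let $C$ be the set of conjugates of $t_1,\ldots,t_k$ under the group generated by
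the entries of the tail and the handle entries. It generates a normal subgroup of
the monodromy group, so its image generates $S_d$. By (A) and (C) any element of
$C$ can be put in the first place, keeping the tail and the handle entries. As in
Step~\ref{a2} of Theorem~\ref{main}, Main Lemma~\ref{rigid} applies to
$H=\langle x_1,\ldots,x_{4g+1}\rangle$. After a conjugation the handle entries
are therefore $(c,1,\ldots,1)$. Moreover $w=1$ since $\deg w=0$, and so
$k=n-|\ue|$.
\end{stepb}

\begin{stepb}
\emph{We may further assume that $t_1=\cdots=t_k=(1\;2)$.} Among the
braid-equivalent systems of the shape just obtained choose one with
$|t_1|+\cdots+|t_k|$ minimal. By (C) and Lemma~\ref{euclid} these $k$ lengths
have a common value $l$. Suppose that some reflection of the tail has length not
divisible by $l$. By (C) we may conjugate the whole tail by any element of
$\langle t_1,c\rangle$, so repeated use of Lemma~\ref{euclid} makes this length
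less than $l$. The same lemma then shortens the pair $(t_1,t_2)$, contrary to
minimality. Thus all the $t_i$ preserve each residue class modulo $l$, and so
does $\epsilon=(t_{k+1}\cdots t_n)^{-1}$. We conclude as in Step~\ref{a3} of
Theorem~\ref{main}.
\end{stepb}

\begin{stepb}
\emph{After reduction modulo $d$ the tail can be brought to a fixed form.} Since
$(12)$ and $(12\ldots d)$ generate $S_d$, move (C) turns $\epsilon$ into a fixed
permutation of type $\ue$. Then $(t_{k+1},\ldots,t_n)$ is a factorization of
$s=\epsilon^{-1}$ into $|\ue|$ transpositions, the least possible number. Any two
such factorizations are related by moves (A); we recall the classical argument.
Fix $a$ with $a^s\neq a$. Apply moves (A) so that as few terms as possible move
$a$, and carry these terms to the end. Two adjacent ones cannot be equal, because
the factorization is shortest. They cannot be different either, because
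$((a\,b),(a\,b'))$ can be replaced by $((a\,b'),(b\,b'))$. So only the last term
moves $a$, and it equals $(a\;a^s)$. Remove it and use induction on the number of
terms.
\end{stepb}

Every system is thus braid-equivalent to a conjugate of one fixed system, which
has $t_1=(12)$ and handle entries $((12\ldots d),1,\ldots,1)$. Step~\ref{a4} of
Theorem~\ref{main} applies to it, with $\epsilon$ counted among the $t_i$. The
theorem follows from \ref{reduction}.
\end{proof}

\begin{thebibliography}{GHS}

\bibitem[BE]{BE} I.~Berstein and A.~L. Edmonds, \emph{On the classification of
generic branched coverings of surfaces}, Illinois J. Math. \textbf{28} (1984),
64--82.

\bibitem[Bi]{Bi} J.~S. Birman, \emph{On braid groups}, Comm. Pure Appl. Math.
\textbf{22} (1969), 41--72.

\bibitem[Bu]{Bu} G.~Bujokas, \emph{The Hurwitz space of covers of an elliptic
curve $E$ and the Severi variety of curves in $E\times\mathbb{P}^1$},
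arXiv:1409.0927.

\bibitem[Cl]{Cl} A.~Clebsch, \emph{Zur Theorie der Riemann'schen Fl\"ache}, Math.
Ann. \textbf{6} (1873), 216--230.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Hurwitz schemes and irreducibility of moduli of
algebraic curves}, Ann. of Math. (2) \textbf{90} (1969), 542--575.

\bibitem[Ga]{Ga} D.~Gabai, \emph{The simple loop conjecture}, J. Differential
Geom. \textbf{21} (1985), 143--149.

\bibitem[GK]{GK} D.~Gabai and W.~H. Kazez, \emph{The classification of maps of
surfaces}, Invent. Math. \textbf{90} (1987), 219--242.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{A note on Hurwitz
schemes of covers of a positive genus curve}, arXiv:math/0205056.

\bibitem[Hu]{Hu} A.~Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen
Verzweigungspunkten}, Math. Ann. \textbf{39} (1891), 1--60.

\bibitem[Ka]{Ka} V.~Kanev, \emph{Irreducibility of Hurwitz spaces},
arXiv:math/0509154.

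\bibitem[LR]{LR} J.~B. Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in
finite root systems}, arXiv:1603.05969.

\bibitem[Ve]{Ve} F.~Vetro, \emph{Irreducibility of Hurwitz spaces of coverings
with one special fiber}, Indag. Math. (N.S.) \textbf{17} (2006), 115--127.

\bibitem[WY]{WY} P.~Wegener and S.~Yahiatene, \emph{A note on non-reduced
reflection factorizations of Coxeter elements}, arXiv:1901.05781.

\end{thebibliography}

\end{document}
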